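\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\Op}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\ls}{L_s}

\title{Paracompactness is $M$-invariant\\ and metacompactness is $t$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a Tychonoff space is paracompact whenever its free topological
group, free abelian topological group, or free locally convex space is
topologically isomorphic to that of a paracompact space. We also prove that
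metacompactness, submetacompactness, and the meta-Lindel\"of property are
preserved by arbitrary homeomorphisms of the function spaces $C_p(X)$.
Paracompactness is not preserved even by linear homeomorphisms of these spaces,
but we show that in the class of $k$-spaces it is preserved by all
homeomorphisms. As a consequence, a \v{C}ech-complete space or a Moore space $Y$
is metrizable if $C_p(Y)$ is homeomorphic to $C_p(X)$ for some metrizable $X$.
\end{abstract}

\section*{Introduction}
\subsection*{Free objects and equivalence relations}

The question of which properties of a space can be recovered from its free
topological group goes back to Markov and Graev \cite{Graev}. In this paper we
answer it for paracompactness and metacompactness. All spaces are assumed to be
Tychonoff and nonempty, and all results are proved in ZFC.

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Keywords and phrases.} Paracompactness, metacompactness,
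free topological group, function space, $M$-equivalence, $t$-equivalence.

\emph{2020 MSC.} Primary: 54D20, 54C35. Secondary: 22A05, 54H11, 54E35.}}

We write $F(X)$, $A(X)$, $L(X)$, and $\ls(X)$ for the free topological group,
the free abelian topological group, the free locally convex space, and the free
linear topological space over $X$. Each of these objects contains $X$ and is
algebraically generated by it, and every continuous map of $X$ into an object
of the corresponding category extends to a unique morphism. By $C_p(X)$ we
denote the set $C(X)$ of continuous real functions on $X$ with the topology of
pointwise convergence. Two spaces $X$ and $Y$ are
\begin{itemize}
\item \emph{$M$-, $A$-}, or \emph{$L$-equivalent}, if there is a topological
isomorphism $F(X)\cong F(Y)$, $A(X)\cong A(Y)$, or $L(X)\cong L(Y)$,
respectively;
\item \emph{$l$-equivalent}, if $C_p(X)$ is linearly homeomorphic to $C_p(Y)$;
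\item \emph{$t$-equivalent}, if $C_p(X)$ is homeomorphic to $C_p(Y)$.
\end{itemize}
Each relation in the list $M,A,L,l,t$ implies the next one, see
\cite{Ar,AT,HO}. A property preserved by $M$-equivalence is called
\emph{$M$-invariant}, and similarly for the other relations. Thus
$t$-invariance is the strongest of the five kinds of invariance.

Covering properties are difficult to handle in this setting, since most of them
are neither hereditary nor preserved by finite powers. N.~Velichko \cite{Ve}
proved that the Lindel\"of property is $l$-invariant, and A.~Bouziad \cite{Bo}
extended this to the Lindel\"of number. L.~Zdomskyy \cite{Zd} described several
boundedness properties of free objects in terms of the universal uniformity of
$X$. Combining this description with Velichko's theorem, he obtained the
$l$-invariance of the Hurewicz and Scheepers properties and, under
$\mathfrak u<\mathfrak g$, of the Menger property. M.~Krupski \cite{Kr} removed
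the set-theoretic assumption. Recently Z.~Huang \cite{Hu} proved that countable
compactness is $A$-invariant.

\subsection*{Paracompactness and free objects}

Paracompactness presents a further difficulty: unlike the Lindel\"of, Menger,
and Hurewicz properties, it is preserved neither by continuous images nor by
countable unions of closed subspaces. Several known facts suggest that it
might fail to be $M$-invariant. Neither metrizability nor normality is
$M$-invariant, see \cite{Graev,Ok90}. Paracompactness itself is not
$l$-invariant, see \cite{Tk} and Example~\ref{ex} below. Positive results for
linear homeomorphisms were obtained by J.~Baars \cite{Ba} and V.~Valov
\cite{Va} under first countability or related assumptions. To our knowledge,
the $M$-invariance of paracompactness has remained open. Our first main result
establishes it.

Let $G$ be one of $F$, $A$, $L$, $\ls$. We call $G(Y)$ a \emph{retract} of
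$G(X)$ if there are morphisms $i:G(Y)\to G(X)$ and $r:G(X)\to G(Y)$ such that
$r\circ i$ is the identity. This is the case, in particular, when $G(X)$ and
$G(Y)$ are topologically isomorphic.

\begin{theorem}\label{main-free}
Let $G$ be one of $F$, $A$, $L$, $\ls$. If $X$ is paracompact and $G(Y)$ is a
retract of $G(X)$, then $Y$ is paracompact. In particular, paracompactness is
$M$-invariant, $A$-invariant, and $L$-invariant.
\end{theorem}

\subsection*{Covering properties and function spaces}

A space is \emph{metacompact} (\emph{meta-Lindel\"of}) if each of its open covers
has a point-finite (point-countable) open refinement. It is
\emph{submetacompact}, or $\theta$-refinable, if each open cover has a sequence
$(\Op_j)_{j\in\w}$ of open refinements such that for every point $x$ some $\Op_j$
has only finitely many members containing $x$. Refinements are always assumed
to be covers. A general reference for these properties is \cite{Bu}.

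We are not aware of an earlier proof that any of these three properties is even
$M$-invariant. We show that they depend only on the topology of the function
space. We call $C_p(Y)$ a \emph{retract} of $C_p(X)$ if there are continuous,
not necessarily linear, maps
\begin{equation}\label{pair}
S:C_p(Y)\to C_p(X),\qquad T:C_p(X)\to C_p(Y),\qquad T\circ S=\mathrm{id}.
\end{equation}

\begin{theorem}\label{main-meta}
Let $C_p(Y)$ be a retract of $C_p(X)$. If $X$ is metacompact (resp.
submetacompact, meta-Lindel\"of), then so is $Y$. In particular, these three
properties are $t$-invariant.
\end{theorem}

This identifies the only way in which $t$-equivalence can destroy
paracompactness.

\begin{corollary}\label{cwn}
A space $t$-equivalent to a paracompact space is paracompact if and only if it
is collectionwise normal.
\end{corollary}
\begin{proof}
Such a space is metacompact by Theorem~\ref{main-meta}. The paracompact spaces
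are exactly the metacompact collectionwise normal ones
\cite[5.1.18 and 5.3.3]{En}.
\end{proof}

For $k$-spaces no separation assumption is needed. Recall that $Y$ is a
\emph{$k_{\IR}$-space} if a real function on $Y$ is continuous as soon as its
restrictions to compact sets are continuous. All $k$-spaces, and hence all
first countable, sequential, and locally compact spaces, are $k_{\IR}$-spaces.

\begin{theorem}\label{main-k}
Let $X$ be paracompact and let $Y$ be a $k_{\IR}$-space such that $C_p(Y)$ is a
retract of $C_p(X)$. Then $Y$ is paracompact. In particular, paracompactness is
$t$-invariant in the class of $k$-spaces.
\end{theorem}

We deduce a metrization theorem for $p$-spaces in the sense of Arhangel'skii,
see \cite[Section~3]{Gru}. This class contains all \v{C}ech-complete spaces and
all Tychonoff Moore spaces.

\begin{corollary}\label{metr}
Every $p$-space $t$-equivalent to a metrizable space is metrizable.
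\end{corollary}

Here $p$-spaces cannot be replaced by $k$-spaces, because the countable
Fr\'echet--Urysohn fan is $l$-equivalent to $\w\times(\w+1)$.

All three theorems rest on Lemma~\ref{central}. Roughly, it says that if an open
cover of $Y$ has no good refinement, then the same is true on some closed set
$B\subset Y$ which splits into good pieces indexed by an open cover of $X$. It
remains to glue the refinements of these pieces. For metacompactness we do this
with the help of a theorem of Worrell. For paracompactness we multiply a fixed
function on $X$ by randomly chosen cut-off functions, and measure the average
effect of each cut-off at each point of $Y$. These averages give locally finite
families in $Y$.

\section*{Proofs}

We first state the known results that we need. Let $u$ be a cover of $Y$ and
$z\in Y$. A family $\V$ of subsets of $Y$ is \emph{$u$-finite at $z$} if there is
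a finite $c\subset u$ such that every $V\in\V$ containing $z$ lies in a member of
$c$. A cover which is $u$-finite at all points is usually called a pointwise
$W$-refinement of $u$.

\begin{proposition}\label{known}\
\begin{itemize}
\item[$(1)$] {\rm (Worrell \cite{Wo}; see also \cite[Section~3]{Bu}.)} A space
$Y$ is metacompact if every open cover $u$ of $Y$ has an open refinement which
is $u$-finite at every point.
\item[$(2)$] {\rm (Worrell; see \cite{Ju} and \cite[Section~3]{Bu}.)} A space
$Y$ is submetacompact if every open cover $u$ of $Y$ has a sequence
$(\V_n)_{n\in\w}$ of open refinements such that for each $z\in Y$ some $\V_n$ is
$u$-finite at $z$.
\item[$(3)$] {\rm (Michael; see \cite[5.1.11]{En}.)} A regular space is
paracompact if each of its open covers has a $\sigma$-locally finite open
refinement.
\item[$(4)$] {\rm (The factorization lemma; see \cite[Chapter~0]{Ar}.)} For every
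continuous map $\varphi:C_p(X)\to\IR$ there is a countable set $C\subset X$ such
that $\varphi(h)$ depends only on $h|C$.
\item[$(5)$] {\rm (Grothendieck \cite{Gro}; see also \cite[Chapter~III]{Ar}.)} If
$K$ is compact, then every compact subspace of $C_p(K)$ is Fr\'echet--Urysohn.
\end{itemize}
\end{proposition}

From now on $S$ and $T$ are maps as in (\ref{pair}). Replacing them by
$g\mapsto S(g)-S(0)$ and $h\mapsto T(h+S(0))$, we assume that $S(0)=0$ and
$T(0)=0$. We often write $Sg$ and $Th$ for $S(g)$ and $T(h)$. We shall repeatedly
use the fact that the projection along a compact factor is a closed map.

By a \emph{local ideal} on $Y$ we mean a family $\I$ of closed subsets of $Y$
which is closed under finite unions and under taking closed subsets, and which
contains a neighborhood of every point. Given $\I$, we call a set $P\subset Y$
\emph{null} if $\overline P\in\I$, and \emph{positive} otherwise. Put
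\[
\G=\bigl\{g\in C(Y,[0,2]):\text{the set }\{y:g(y)<2\}\text{ is null}\bigr\}.
\]
This family contains the constant $2$ and is closed under finite minima. For
every point of $Y$, and hence for every compact subset of $Y$, some member of
$\G$ vanishes on a neighborhood of it.

Let $\e>0$. A set $Z\subset X$ is \emph{$\e$-tame} if there is $g_0\in\G$ such
that
\[
|Sg(x)|\le\e\quad\text{for all $x\in Z$ and all $g\in C(Y)$ with }0\le g\le g_0.
\]
Subsets and finite unions of $\e$-tame sets are $\e$-tame.

The next lemma adapts O.~Okunev's technique of approximate supports in the
\v{C}ech--Stone compactification \cite{Ok02,Ok11}. Related constructions appear
in \cite{Gul} and \cite{Kr}.

\begin{lemma}\label{strata}
Let $\I$ be a local ideal on $Y$ and $\e>0$. There are closed sets
$\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$ covering $X$ such that, for
each $n\in\w$, every $x\in X_n\setminus X_{n-1}$ has a neighborhood $O$ for which
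$O\cap X_n$ is $\e$-tame.
\end{lemma}
\begin{proof}
Let $Q$ be a finite, possibly empty, subset of $\beta Y$. Say that $g\in C(Y)$
\emph{vanishes near} $Q$ if $g=0$ on $W\cap Y$ for some open $W\subset\beta Y$
containing $Q$. Say that $Q$ \emph{controls} $x\in X$ if $|Sg(x)|\le\e$ for every
$g$ vanishing near $Q$. A finite superset of a set controlling $x$ also controls
$x$. We need two observations.

(a) \emph{The set
$R_n=\{(x,p_1,\dots,p_n):\{p_1,\dots,p_n\}\text{ controls }x\}$
is closed in $X\times(\beta Y)^n$.} Indeed, if $(x,p_1,\dots,p_n)\notin R_n$, then
there are an open $W\supset\{p_1,\dots,p_n\}$ and a function $g$ vanishing on
$W\cap Y$ with $|Sg(x)|>\e$. The open set $\{x':|Sg(x')|>\e\}\times W^n$ contains
our point and misses $R_n$.

(b) \emph{If $Q$ controls $x$, then so does $Q\cap Y$.} Let $g$ vanish near
$Q\cap Y$. For every finite $E\subset Y$ choose $\chi_E\in C(\beta Y,[0,1])$ equal
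to $1$ on $E$ and to $0$ on a neighborhood of $Q\setminus Y$. The function
$g_E=(\chi_E|Y)\,g$ vanishes near $Q$, so $|Sg_E(x)|\le\e$. The net $(g_E)$
converges to $g$ in $C_p(Y)$, and therefore $|Sg(x)|\le\e$.

Let $X_n$ be the set of points controlled by a set of size at most $n$. It is the
projection of $R_n$ to $X$, and hence is closed. Given $x\in X$, the continuity
of $g\mapsto Sg(x)$ at $0$ yields a finite $Q\subset Y$ such that $|Sg(x)|\le\e$
whenever $g|Q=0$. Thus the sets $X_n$ cover $X$.

The set $X_0$ is $\e$-tame, as witnessed by $g_0=2$. Let $n\ge1$ and
$x\in X_n\setminus X_{n-1}$. By (b), the compact set
$\{p\in(\beta Y)^n:(x,p)\in R_n\}$ lies in $Y^n$. Hence it lies in $C^n$ for some
compact $C\subset Y$. Choose $g_0\in\G$ and an open $W\subset\beta Y$ such that
$C\subset W$ and $g_0=0$ on $W\cap Y$. The projection of
$R_n\setminus(X\times W^n)$ to $X$ is closed and does not contain $x$. Let $O$ be
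its complement. Every point of $O\cap X_n$ is controlled by a subset of $W$, and
every $g$ with $0\le g\le g_0$ vanishes on $W\cap Y$. So $g_0$ witnesses that
$O\cap X_n$ is $\e$-tame.
\end{proof}

We come to the main lemma. It makes no assumption on the covering properties of
$X$. The coordinates of a support are treated one at a time, so that no
property of the powers of $X$ is needed in the applications.

\begin{lemma}\label{central}
Let $\I$ be a local ideal on $Y$, and suppose that $Y$ is not a countable union
of members of $\I$. Then there are a closed set $B\subset Y$ with $B\notin\I$, a
function $f\in C(X)$, and finite sets $s(y)\subset X$, $y\in B$, with the
following properties.
\begin{itemize}
\item[$(1)$] Every $x\in X$ has an open neighborhood $O$ such that the set
\[
B_O=\overline{\{y\in B:s(y)\cap O\ne\emptyset\}}
\]
belongs to $\I$.
\item[$(2)$] If $y\in B$ and $v\in C(X,[0,1])$ vanishes on $s(y)$, then
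\[
|T(vf)(y)-Tf(y)|\ge1 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
1. Apply Lemma~\ref{strata} to each of the numbers $\e=1/k$, $k\ge 1$. For every
$y\in Y$ the map $h\mapsto Th(y)$ is continuous at $0$. Hence there are $k\ge1$
and points $x_1(y),\dots,x_k(y)\in X$, not necessarily distinct, such that for
all $h\in C(X)$
\begin{equation}\label{support}
\max_{i\le k}|h(x_i(y))|<2/k\quad\Longrightarrow\quad|Th(y)|\le1 .
\end{equation}
Choose also $N$ such that these points lie in the set $X_N$ corresponding to
$\e=1/k$. There are only countably many pairs $(k,N)$. By the assumption on $\I$,
the same pair was chosen for all points of some positive set $P_0$. We fix this
pair, the number $\e=1/k$, and the corresponding sets $X_n$. We regard
$x_1,\dots,x_k$ as maps of $P_0$ into $X_N$; they need not be continuous.

2. For $P\subset P_0$ and $i\le k$ put
\[
Z_i(P)=\{x\in X:P\cap x_i^{-1}(O)\text{ is positive for every neighborhood $O$
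of }x\}.
\]
This set can only decrease when $P$ decreases, and
$Z_i(P)\subset\overline{x_i(P)}\subset X_N$.

We claim that every positive $P\subset P_0$ has a positive subset $P'$ such that
$Z_i(P')$ is $\e$-tame. If $Z_i(P)$ is empty, take $P'=P$. Otherwise let $n\ge 0$
be the least number with $Z_i(P)\subset X_n$, and pick
$x\in Z_i(P)\setminus X_{n-1}$. By Lemma~\ref{strata} and regularity, $x$ has a
closed neighborhood $O$ such that $O\cap X_n$ is $\e$-tame. The set
$P'=P\cap x_i^{-1}(O)$ is positive because $x\in Z_i(P)$. Moreover,
\[
Z_i(P')\subset\overline{x_i(P')}\cap Z_i(P)\subset O\cap X_n,
\]
which proves the claim.

Applying the claim successively for $i=1,\dots,k$, we obtain a positive set
$P_1\subset P_0$ such that $Z=\bigcup_{i\le k}Z_i(P_1)$ is $\e$-tame. Let
$g\in\G$ witness this, and put
\[
f=Sg,\qquad P=\{y\in P_1:g(y)=2\},\qquad B=\overline P .
\]
Since $P_1\setminus P$ is null, $P$ is positive, that is, $B\notin\I$. Since
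$Tf=g$, we have
\begin{equation}\label{values}
|f|\le\e\ \text{ on }Z,\qquad Tf=2\ \text{ on }B .
\end{equation}

3. Let $\Gamma$ be the closure of $\{(y,x_1(y),\dots,x_k(y)):y\in P\}$ in
$Y\times(\beta X)^k$. Its projection to $Y$ is closed, and so contains $B$. For
every $y\in B$ choose a point $(y,q_1(y),\dots,q_k(y))\in\Gamma$ and define
\[
s(y)=\{q_i(y):i\le k,\ q_i(y)\in X,\ |f(q_i(y))|\ge2\e\}.
\]

We verify $(1)$. If $|f(x)|<2\e$, then the neighborhood $\{x':|f(x')|<2\e\}$ of
$x$ meets none of the sets $s(y)$. If $|f(x)|\ge2\e$, then $x\notin Z$ by
(\ref{values}). Hence $x$ has an open neighborhood $O$ such that the set
$P_O=\bigcup_{i\le k}(P\cap x_i^{-1}(O))$ is null. Write $O=W\cap X$ with $W$ open
in $\beta X$. If $y\in B$ and $s(y)$ meets $O$, then $q_i(y)\in W$ for some $i$,
and the definition of $\Gamma$ gives $y\in\overline{P_O}$. Thus
$B_O\subset\overline{P_O}\in\I$.

To verify $(2)$, fix $y\in B$ and $v\in C(X,[0,1])$ vanishing on $s(y)$, and write
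$q_i=q_i(y)$. Then $|(vf)(q_i)|<2\e$ whenever $q_i\in X$. For every finite
$E\subset X$ choose $\chi_E\in C(\beta X,[0,1])$ equal to $1$ on $E$ and to $0$ on
a neighborhood of each $q_i\notin X$. Put $h_E=(\chi_E|X)\,vf$. Each $q_i$,
whether or not it lies in $X$, has a neighborhood $W_i$ in $\beta X$ such that
$|h_E|<2\e$ on $W_i\cap X$. The point $y$ is in the closure of the set
\[
\{y'\in P:x_i(y')\in W_i\text{ for all }i\le k\},
\]
and on this set $|Th_E|\le1$ by (\ref{support}). Hence $|Th_E(y)|\le1$. The net
$(h_E)$ converges to $vf$ in $C_p(X)$, so $|T(vf)(y)|\le1$. Together with
(\ref{values}) this gives $(2)$.
\end{proof}

Note that $O'\subset O$ implies $B_{O'}\subset B_O$. So $B_{O'}\in\I$ for every
member $O'$ of any refinement of the open cover provided by
Lemma~\ref{central}(1).
\medskip

\noindent\textbf{Proof of Theorem~\ref{main-meta}.}
Fix an open cover $u$ of $Y$.

1. Suppose that $X$ is metacompact. Let $\I$ consist of the closed subsets of $Y$
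which are covered by a family of open subsets of $Y$ that is $u$-finite at every
point of $Y$. This is a local ideal. By Proposition~\ref{known}(1) it suffices
to show that $Y\in\I$.

If $Y=\bigcup_{j\in\w}Y_j$ and $\V_j$ witnesses that $Y_j\in\I$, then the open
cover
\begin{equation}\label{union}
\Bigl\{V\setminus\bigcup_{i<j}Y_i:\ j\in\w,\ V\in\V_j\Bigr\}
\end{equation}
witnesses that $Y\in\I$, because a point of $Y_m$ belongs only to members with
$j\le m$. So, assuming that $Y\notin\I$, we may take $B$, $f$, and $s$ from
Lemma~\ref{central}. We shall obtain a contradiction by showing that $B\in\I$.

For $v\in C(X,[0,1])$ consider the open set
\[
D(v)=\{z\in Y:|T(vf)(z)-Tf(z)|>1/2\}.
\]
Let $z\in Y$. Since $h\mapsto Th(z)$ is continuous at $f$, there is a finite set
$H(z)\subset X$ such that $|Th(z)-Tf(z)|\le1/2$ whenever $h=f$ on $H(z)$. Thus,
for all $v$,
\begin{equation}\label{detect}
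z\in D(v)\quad\Longrightarrow\quad v(p)\ne1\text{ for some }p\in H(z).
\end{equation}

Choose a point-finite open cover $\Op$ of $X$ such that $B_O\in\I$ for all
$O\in\Op$, and let $\V_O$ witness that $B_O\in\I$. For $y\in B$ let $\Op(y)$ be
the finite family of those $O\in\Op$ which meet $s(y)$. Choose
$v_y\in C(X,[0,1])$ equal to $0$ on $s(y)$ and to $1$ outside $\bigcup\Op(y)$.
Then $y\in D(v_y)$ by Lemma~\ref{central}(2), and $y\in B_O$ for all
$O\in\Op(y)$. Hence $y$ has an open neighborhood $V(y)\subset D(v_y)$ which, for
every $O\in\Op(y)$, lies in some member of $\V_O$.

We check that $\{V(y):y\in B\}$ is $u$-finite at an arbitrary point $z\in Y$. The
family $\mathcal L$ of those $O\in\Op$ which meet $H(z)$ is finite, and so
$\bigcup_{O\in\mathcal L}\V_O$ is $u$-finite at $z$. Let $c\subset u$ be a finite
family witnessing this. If $z\in V(y)$, then by (\ref{detect}) some $O\in\Op(y)$
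belongs to $\mathcal L$. The set $V(y)$ lies in a member of $\V_O$. That member
contains $z$, and therefore lies in a member of $c$. Hence $B\in\I$, a
contradiction.

2. Suppose that $X$ is submetacompact. Now let $\I$ consist of the closed sets
$C\subset Y$ for which there is a sequence $(\V_n)_{n\in\w}$ of families of open
subsets of $Y$, each covering $C$, such that for every $z\in Y$ all but finitely
many $\V_n$ are $u$-finite at $z$. This is again a local ideal. If $Y\in\I$, then
intersecting the members of each $\V_n$ with those of $u$ gives refinements as
in Proposition~\ref{known}(2). So assume that $Y\notin\I$. The construction
(\ref{union}), applied for each $n$, shows that $Y$ is not a countable union of
members of $\I$. Take $B$, $f$, $s$ from Lemma~\ref{central}, and define $D(v)$
and $H(z)$ as above.

Choose open covers $\Op_j$, $j\in\w$, of $X$ such that $B_O\in\I$ for all
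$O\in\bigcup_j\Op_j$, and such that every $p\in X$ lies in only finitely many
members of some cover $\Op_{j(p)}$. Let $(\V_{O,n})_{n\in\w}$ witness that
$B_O\in\I$. For $x\in X$ choose $O_j(x)\in\Op_j$ containing $x$, and put
$W_n(x)=\bigcap_{j\le n}O_j(x)$.

For $y\in B$ and $n\in\w$ choose $v_{y,n}\in C(X,[0,1])$ equal to $0$ on $s(y)$
and to $1$ outside $\bigcup_{x\in s(y)}W_n(x)$. As before, $y$ has an open
neighborhood $V_n(y)\subset D(v_{y,n})$ which lies in some member of $\V_{O,n}$
for each of the finitely many sets $O=O_j(x)$, where $x\in s(y)$ and $j\le n$.

Fix $z\in Y$. The family
$\mathcal L=\bigcup_{p\in H(z)}\{O\in\Op_{j(p)}:p\in O\}$ is finite. For all
sufficiently large $n$, we have $n\ge j(p)$ for every $p\in H(z)$, and the family
$\bigcup_{O\in\mathcal L}\V_{O,n}$ is $u$-finite at $z$. Take such an $n$ and
suppose that $z\in V_n(y)$. By (\ref{detect}) there are $p\in H(z)$ and
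$x\in s(y)$ with $p\in W_n(x)$. Then $O=O_{j(p)}(x)$ belongs to $\mathcal L$, and
$V_n(y)$ lies in a member of $\V_{O,n}$, which contains $z$. It follows that
$\{V_n(y):y\in B\}$ is $u$-finite at $z$. Hence $B\in\I$, a contradiction.

3. Suppose that $X$ is meta-Lindel\"of. Let $\I$ be the local ideal of closed sets
covered by a point-countable family of open subsets of $Y$, each lying in a
member of $u$. If $Y\notin\I$, then $Y$ is not a countable union of members of
$\I$, and we take $B$, $f$, $s$ from Lemma~\ref{central}. Choose a point-countable
open cover $\Op$ of $X$ and families $\V_O$, $O\in\Op$, witnessing that
$B_O\in\I$.

Let $U_O$ be the set of those $z\in Y$ for which there are $h,h'\in C(X)$ that
agree outside $O$ and satisfy $Th(z)\ne Th'(z)$. This set is open. For every $z$,
Proposition~\ref{known}(4) gives a countable set $C\subset X$ such that $Th(z)$
depends only on $h|C$. If $z\in U_O$, then $O$ meets $C$. So $z\in U_O$ for only
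countably many $O\in\Op$.

Let $y\in B$ and $s(y)=\{p_1,\dots,p_m\}$. Choose $O_i\in\Op$ containing $p_i$,
and $v_i\in C(X,[0,1])$ equal to $0$ at $p_i$ and to $1$ outside $O_i$. By
Lemma~\ref{central}(2), the map $h\mapsto Th(y)$ takes different values at the
first and the last of the functions
\[
f,\quad v_1f,\quad v_1v_2f,\quad\dots,\quad v_1\cdots v_mf .
\]
It therefore takes different values at two consecutive ones, which means that
$y\in U_{O_i}$ for some $i$. Also $y\in B_{O_i}$. Consequently the point-countable
family $\{V\cap U_O:O\in\Op,\ V\in\V_O\}$ covers $B$. Hence $B\in\I$, a
contradiction.
\hfill$\Box$
\medskip

We turn to paracompactness. By a \emph{cube} we mean a power $K$ of $\{0,1\}$ or
of a compact interval, equipped with the product $\mu$ of the uniform
probability measures. Every continuous function on $K$ is $\mu$-measurable,
being a uniform limit of continuous functions of finitely many coordinates. If
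it is nonnegative and not identically zero, then its integral is positive. For
a continuous map $\theta:K\to C_p(X)$ and $y,z\in Y$ put
\begin{equation}\label{rho}
\Phi_y(t)=\arctan\bigl(T(\theta(t))(y)\bigr),\qquad
\rho_\theta(y,z)=\int_K|\Phi_y-\Phi_z|\,d\mu .
\end{equation}
Each $\Phi_y$ is a continuous function on $K$, and $\rho_\theta$ is a pseudometric
on $Y$ bounded by $\pi$.

\begin{lemma}\label{influence}
Let $X$ be paracompact. Suppose that $\rho_\theta$ is continuous for every cube
$K$ and every continuous map $\theta:K\to C_p(X)$ with equicontinuous range. Then
$Y$ is paracompact.
\end{lemma}
\begin{proof}
Fix an open cover $u$ of $Y$. Let $\I$ be the local ideal of closed sets covered
by a family of open sets which is $\sigma$-locally finite in $Y$ and whose members
lie in members of $u$. By Proposition~\ref{known}(3) it suffices to show that
$Y\in\I$. Otherwise $Y$ is not a countable union of members of $\I$, and we take
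$B$, $f$, $s$ from Lemma~\ref{central}.

Choose a locally finite open cover $(O_\alpha)_{\alpha\in\Lambda}$ of $X$ such
that $B_{O_\alpha}\in\I$ for all $\alpha$. Since $X$ is normal, there are closed
sets $C_\alpha\subset O_\alpha$ covering $X$, and functions
$v_\alpha\in C(X,[0,1])$ equal to $0$ on $C_\alpha$ and to $1$ outside $O_\alpha$.
Identify $K=\{0,1\}^\Lambda$ with the family of all subsets of $\Lambda$, and put
\[
\theta(b)=f\cdot\prod_{\alpha\in b}v_\alpha\qquad(b\subset\Lambda).
\]
Every point of $X$ has a neighborhood on which all but finitely many $v_\alpha$
are identically $1$. Therefore each $\theta(b)$ is a continuous function, the map
$\theta:K\to C_p(X)$ is continuous, and its range is equicontinuous. So
$\rho=\rho_\theta$ is a continuous pseudometric.

With $\Phi_y$ as in (\ref{rho}), define
\[
I_\alpha(y)=\int_K\bigl|\Phi_y(b)-\Phi_y(b\,\triangle\,\{\alpha\})\bigr|\,d\mu(b).
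\]
This is the influence of the coordinate $\alpha$ on $\Phi_y$, a notion we borrow
from the analysis of Boolean functions, cf.\ \cite{KKL}. It has the following
three properties.

(a) \emph{$|I_\alpha(y)-I_\alpha(z)|\le2\rho(y,z)$ for all $\alpha$, $y$, $z$.}
This follows from the triangle inequality, since the map
$b\mapsto b\,\triangle\,\{\alpha\}$ preserves $\mu$.

(b) \emph{For every $z\in Y$ and $\gamma>0$ the set $\{\alpha:I_\alpha(z)>\gamma\}$
is finite.} Indeed, $\Phi_z$ is uniformly continuous on the compact space $K$. So
there is a finite $c\subset\Lambda$ such that $|\Phi_z(b)-\Phi_z(b')|\le\gamma$
whenever $b\cap c=b'\cap c$. For $\alpha\notin c$ we get $I_\alpha(z)\le\gamma$.

(c) \emph{For every $y\in B$ there is $\alpha$ with $y\in B_{O_\alpha}$ and
$I_\alpha(y)>0$.} The set $a=\{\alpha:C_\alpha\cap s(y)\ne\emptyset\}$ is finite,
and $\prod_{\alpha\in a}v_\alpha$ vanishes on $s(y)$. By Lemma~\ref{central}(2),
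$\Phi_y(a)\ne\Phi_y(\emptyset)$. Passing from $\emptyset$ to $a$ by adding one
element at a time, we find $\alpha\in a$ and $b\subset a$ with
$\Phi_y(b)\ne\Phi_y(b\,\triangle\,\{\alpha\})$. The integrand in the definition of
$I_\alpha(y)$ is thus continuous, nonnegative, and not identically zero. So
$I_\alpha(y)>0$. Since $\alpha\in a$, we also have $y\in B_{O_\alpha}$.

For $m\ge1$ put $U_{\alpha,m}=\{y\in Y:I_\alpha(y)>1/m\}$. These sets are open by
(a). If the $\rho$-ball of radius $1/(4m)$ about a point $z$ meets $U_{\alpha,m}$,
then $I_\alpha(z)>1/(2m)$, again by (a). In view of (b), the family
$(U_{\alpha,m})_{\alpha\in\Lambda}$ is locally finite in $Y$ for each $m$.

Let $\bigcup_{n\in\w}\V_{\alpha,n}$ witness that $B_{O_\alpha}\in\I$, where each
$\V_{\alpha,n}$ is locally finite in $Y$. For fixed $m$ and $n$ the family
\[
\{V\cap U_{\alpha,m}:\alpha\in\Lambda,\ V\in\V_{\alpha,n}\}
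\]
is locally finite in $Y$, and its members are open subsets of members of $u$. By
(c), the union of these countably many families covers $B$. Hence $B\in\I$, a
contradiction.
\end{proof}

It remains to check the continuity of $\rho_\theta$. For free objects it follows
from the universal property.
\medskip

\noindent\textbf{Proof of Theorem~\ref{main-free}.}
Let $i:G(Y)\to G(X)$ and $r:G(X)\to G(Y)$ be morphisms with $r\circ i=\mathrm{id}$.
A Banach space is an object of each of the four categories. So every continuous
map $\varphi$ of $X$ into a Banach space extends to a unique morphism
$\tilde\varphi$ on $G(X)$, and likewise for $Y$. Define
\[
Th=(\tilde h\circ i)|Y\quad(h\in C(X)),\qquad
Sg=(\tilde g\circ r)|X\quad(g\in C(Y)).
\]
For fixed $y$, the number $Th(y)$ is a finite linear combination of values of $h$,
in which the points and the coefficients depend only on $i(y)$. Hence $T$ is a
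continuous linear map of $C_p(X)$ to $C_p(Y)$. In the same way $S$ is continuous
and linear. By uniqueness, $\widetilde{Sg}=\tilde g\circ r$, and so
$TSg=(\tilde g\circ r\circ i)|Y=g$. Thus (\ref{pair}) holds, with $S(0)=0$ and
$T(0)=0$.

Let $K$ be a cube and let $\theta:K\to C_p(X)$ be continuous with equicontinuous
range. Define $\varphi:X\to\ell_\infty(K)$ by $\varphi(x)(t)=\theta(t)(x)$. This
map is well defined because $K$ is compact, and it is norm continuous by
equicontinuity. Therefore $\psi=(\tilde\varphi\circ i)|Y$ is a continuous map of
$Y$ to $\ell_\infty(K)$. The $t$-th coordinate of $\tilde\varphi$ is a morphism
extending $\theta(t)$, whence $\psi(y)(t)=T(\theta(t))(y)$. Since $\arctan$ is
$1$-Lipschitz,
\[
\rho_\theta(y,z)\le\|\psi(y)-\psi(z)\|_\infty .
\]
So $\rho_\theta$ is continuous, and $Y$ is paracompact by Lemma~\ref{influence}.
\hfill$\Box$
\medskip

For a general map $T$ we have no control of equicontinuity. This is the reason
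for using an integral rather than a supremum in (\ref{rho}).

\begin{lemma}\label{kR}
If $Y$ is a $k_{\IR}$-space, then $\rho_\theta$ is continuous for every cube $K$
and every continuous map $\theta:K\to C_p(X)$.
\end{lemma}
\begin{proof}
The map $\Phi:Y\to C_p(K)$, $y\mapsto\Phi_y$, is continuous, and its range is
uniformly bounded. Fix $z\in Y$. By the dominated convergence theorem, the
function $J(\varphi)=\int_K|\varphi-\Phi_z|\,d\mu$ is sequentially continuous on
$\Phi(Y)$. If $C\subset Y$ is compact, then $\Phi(C)$ is Fr\'echet--Urysohn by
Proposition~\ref{known}(5), so $J$ is continuous on $\Phi(C)$. Thus
$\rho_\theta(\cdot,z)=J\circ\Phi$ is continuous on every compact subset of $Y$,
and hence on $Y$. Joint continuity follows from the triangle inequality.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main-k}.}
Combine Lemmas~\ref{influence} and \ref{kR}.
\hfill$\Box$
\medskip

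\noindent\textbf{Proof of Corollary~\ref{metr}.}
Let $X$ be a metric space, $Y$ a $p$-space, and $T:C_p(X)\to C_p(Y)$ a
homeomorphism. Every $p$-space is a $k$-space, so $Y$ is paracompact by
Theorem~\ref{main-k}. A paracompact $p$-space with a $G_\delta$-diagonal is
metrizable, see \cite[Section~3]{Gru}. It therefore suffices to find a continuous
metric on $Y$.

For $n\ge1$ choose a locally finite partition of unity
$(p_\alpha)_{\alpha\in\Lambda_n}$ on $X$ such that each set $\{x:p_\alpha(x)>0\}$
has diameter less than $1/n$. Consider the continuous map
\[
\theta_n:[-n,n]^{\Lambda_n}\to C_p(X),\qquad
\theta_n(t)=\sum_{\alpha\in\Lambda_n}t_\alpha p_\alpha .
\]
Let $h$ be a real function on a finite set $E\subset X$. For large $n$ we have
$|h|\le n$, and no $p_\alpha$, $\alpha\in\Lambda_n$, is positive at two points of
$E$. Put $t_\alpha=h(x)$ if $p_\alpha(x)>0$ for some $x\in E$, and $t_\alpha=0$
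otherwise. Then $\theta_n(t)|E=h$. So the union of the ranges of the maps
$\theta_n$ is dense in $C_p(X)$.

Consequently the functions $T(\theta_n(t))$ are dense in $C_p(Y)$, and in
particular they separate the points of $Y$. It follows that for $y\ne z$ there is
$n$ with $\rho_{\theta_n}(y,z)>0$. By Lemma~\ref{kR},
$\sum_{n\ge1}2^{-n}\rho_{\theta_n}$ is a continuous metric on $Y$.
\hfill$\Box$
\medskip

Finally, Theorem~\ref{main-free} does not extend to $l$-equivalence, and the
assumption on $Y$ in Theorem~\ref{main-k} cannot be dropped. Examples showing this
are known, see \cite{Tk}. For the reader's convenience we describe one, built by
the Bing--Hanner method of isolating points \cite[5.1.22]{En}.

\begin{example}\label{ex}
There are $l$-equivalent spaces $X$ and $Y$ such that $X$ is paracompact and $Y$
is not collectionwise normal.
\end{example}
\begin{proof}
Let $D$ be an uncountable discrete space, and let $E$ be the real vector space
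with basis $D$. Give $E$ the weakest topology in which the linear extensions
$\hat\varphi$ of all functions $\varphi\in\IR^D$ are continuous. If $H$ is a Hamel
basis of $\IR^D$, then the map $(\hat\varphi)_{\varphi\in H}$ embeds $E$ as a dense
subspace of $\IR^H$. Hence every disjoint family of open subsets of $E$ is
countable.

Let $Y$ be obtained from $E$ by declaring all points of $E\setminus D$ isolated.
Then $Y$ is Tychonoff, and $D$ is closed and discrete in $Y$. The points of $D$
have the same neighborhoods in $Y$ as in $E$, so they cannot be separated by
pairwise disjoint open sets. Thus $Y$ is not collectionwise normal.

The quotient $Y/D$ is a $T_1$-space with at most one non-isolated point, and hence
is paracompact. So is the topological sum $X=D\oplus(Y/D)$. Put
$C_0=\{g\in C_p(Y):g|D=0\}$. The map $(\varphi,g)\mapsto\hat\varphi+g$ is a linear
homeomorphism of $\IR^D\times C_0$ onto $C_p(Y)$, and $C_p(Y/D)\cong\IR\times C_0$.
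Therefore $C_p(X)\cong\IR^D\times\IR\times C_0\cong C_p(Y)$.
\end{proof}

\noindent\textbf{Remark.}
By Theorem~\ref{main-meta}, every space $t$-equivalent to a metrizable space is
metacompact. By Corollary~\ref{cwn} and Theorem~\ref{main-k}, it is paracompact if
it is collectionwise normal or a $k_{\IR}$-space. We do not know whether it is
always paracompact.
\hfill$\Box$

\end{document}
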